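\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}

\title{Riemannian manifolds of large spherical rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider complete Riemannian $n$-manifolds, $n\geq3$, in which every
geodesic carries many parallel fields of curvature~$1$. If there are
$n-2$ such fields, we show that the manifold is locally isometric to
the unit sphere or to complex projective space. This proves a
conjecture of Schmidt, Shankar and Spatzier, without its hypothesis
$\sec\geq1$. For real analytic metrics with $\sec\geq1$, we show that
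$n+2-\sqrt n$ such fields already force local symmetry. The main tool
is a splitting tensor on the unit tangent bundle.
\end{abstract}

\maketitle

\section{Introduction}

A rank rigidity theorem recognizes locally symmetric spaces by the
presence of parallel fields of extremal curvature along all geodesics.
Under upper curvature bounds such theorems are due to
Ballmann~\cite{Ba} and Burns and Spatzier~\cite{BS} for $\sec\leq0$,
to Hamenst\"adt~\cite{Ha} for $\sec\leq-1$, and to Shankar, Spatzier
and Wilking~\cite{SSW} for $\sec\leq1$. Lower bounds behave
differently. There are counterexamples with $\sec\geq0$~\cite{SpSt},
whereas rigidity holds for closed quarter-pinched manifolds with
$\sec\geq-1$~\cite{CNS}. This paper is about the remaining case,
$\sec\geq1$.

Let $M$ be a connected complete Riemannian $n$-manifold, with curvature
tensor $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$. We put
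\[ B(a,b)c=R(a,b)c-\langle b,c\rangle a+\langle a,c\rangle b,
\qquad B_v=B(\cdot,v)v. \]
For a unit vector $v$, with geodesic $\gamma_v$, let $\N_v$ be the
space of vectors $w\perp v$ whose parallel translates satisfy
\[ B_{\gamma_v'(t)}w(t)=0\qquad\text{for all $t\in\R$.} \]
If $\sec\geq1$ and $w\neq0$, this just says that
$\sec(\gamma_v',w)\equiv1$. The \emph{spherical rank} of $M$ is
$k=\min_v\dim\N_v$, and we call $m=n-1-k$ its \emph{corank}.
Projective spaces will carry their symmetric metrics with
$1\leq\sec\leq4$. The unit sphere, $\mathbb CP^{n/2}$ and
$\mathbb HP^{n/4}$ have corank $0$, $1$ and $3$, respectively.

\subsection{Results in corank at most one}

Schmidt, Shankar and Spatzier~\cite{SSS1} conjectured that a manifold
with $\sec\geq1$ and spherical rank at least $n-2>0$ is locally
isometric to a sphere or a complex projective space. They proved this
for odd~$n$, for metrics on spheres of dimension $n\neq6$, for K\"ahler
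metrics, and for metrics satisfying the Raki\'c duality principle.
Lin~\cite{Lin} removed the curvature bound in dimension~$3$. We know of
no other cases in the literature. Our first theorem settles the
conjecture, and removes the curvature bound in all dimensions.

\begin{thm}\label{A}
A connected complete Riemannian $n$-manifold, $n\geq3$, of spherical
rank at least $n-2$ is locally isometric to the unit sphere or to
$\mathbb CP^{n/2}$.
\end{thm}

There is no local version of this result. Let a skew-symmetric matrix
$A$ generate a locally free circle action on $S^{n+1}$. Along the
horizontal great circle with initial data $(x,v)$, the constant vectors
orthogonal to $x$, $v$, $Ax$, $Av$ project to parallel fields of
curvature~$1$. Hence all weighted projective spaces are orbifolds with
$\sec\geq1$ and spherical rank at least $n-2$.

\subsection{Results in higher corank}

Let $B_v^{(j)}$ be the $j$th covariant derivative of
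$t\mapsto B_{\gamma_v'(t)}$ at $t=0$. On each tangent space it is a
polynomial in~$v$. Clearly
\begin{equation}\label{jets}
\N_v\subset v^\perp\cap\bigcap_{j\geq0}\ker B_v^{(j)}.
\end{equation}
We say that $M$ has \emph{finite type} if the right-hand side has
dimension $k$ for at least one~$v$. This is so if the metric is real
analytic. It is also so if some $B_v$ has rank $m$, and therefore
whenever $m\leq1$.

\begin{thm}\label{B}
Let $M$ be a connected complete Riemannian $n$-manifold, $n\geq3$, of
finite type, with $\sec\geq1$ and corank $m$. If $n>m(m+6)$, then $M$
is locally isometric to the unit sphere, $\mathbb CP^{n/2}$ or
$\mathbb HP^{n/4}$.
\end{thm}

\begin{cor}
A complete real analytic Riemannian $n$-manifold with $\sec\geq1$ and
spherical rank at least $n+2-\sqrt n$ is locally symmetric.
\end{cor}

Our method does not reach small ranks, and we have not been able to
dispense with finite type when $m\geq2$.

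\begin{quest}
Does Theorem~\ref{B} hold for all smooth metrics?
\end{quest}

\subsection{The splitting tensor}

The approach comes from the work of Gorodski and
Guimar\~aes~\cite{GG} on the $\kappa$-nullity, which for $\kappa=1$ is
the kernel of~$B$. They exploit the fact, going back to
Ferus~\cite{Fe}, that the splitting tensor of this distribution has no
real eigenvalues, because a real eigenvalue makes neighboring leaves
focus. From it they derive bracket-generation in two steps. They also
control the curvature along nullity geodesics by the determinant of the
Jacobi tensor that solves the Riccati equation.

Our manifolds need not have any nullity in that sense. We regard $\N_v$
as a nullity that depends on the direction, and study its splitting
tensor on the unit tangent bundle. A focusing argument excludes real
eigenvalues and gives bracket-generation in two steps
(section~\ref{bg}). This forces $B$ to have the form it has on the base
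of a Riemannian submersion from a sphere (section~\ref{alg}). A Riccati
equation and a determinant formula spread that form over all of $M$
(section~\ref{ric}). Finally we construct the submersion
(section~\ref{sub}), in the spirit of Allendoerfer's derivation of the
Codazzi and Ricci equations from the Gauss equation~\cite{Al}.

The use of totally geodesic distributions on the unit tangent spheres
is due to~\cite{SSS1}. For $m=1$, the algebraic form of $B$ in
Proposition~\ref{form} is that of the almost isotropic curvature
tensors classified in~\cite{SSS2}.

\section{Preliminaries}\label{prelim}

We write $B(a,b,c,d)=\langle B(a,b)c,d\rangle$ and
$K(a,b)=B(a,b,b,a)$. The tensor $B$ satisfies both Bianchi identities,
and every $B_v$ is symmetric of rank at most~$m$.

\begin{lem}\label{sign}
Under the hypotheses of either theorem, at each point of $M$ we have
$K\geq0$ or $K\leq0$. In particular, $K(v,w)=0$ implies
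$B_vw=B_wv=0$.
\end{lem}

\begin{proof}
Only Theorem~\ref{A} needs an argument. There $B_v$ has rank at most
one. If $K$ takes both signs at a point, then the open sets
$\{a:\tr B_a>0\}$ and $\{b:\tr B_b<0\}$ are nonempty. On their product,
$\langle B_ab,b\rangle=K(a,b)=\langle B_ba,a\rangle$ is both
nonnegative and nonpositive. So the polynomial $K$ is zero, a
contradiction. The last assertion holds because $B_v$ and $B_w$ are
semidefinite.
\end{proof}

The two theorems will be proved together. The case $m=0$ is that of
constant curvature~$1$. Passing to the universal covering, we assume
from now on that $M$ is simply-connected, satisfies the hypotheses of
one of the theorems, and has $m\geq1$. Then $k\geq1$ and $M$ has finite
type. The number $\rho=k-m^2-m+2$ satisfies
\begin{equation}\label{rho}
\rho=k\quad\text{if $m=1$},\qquad \rho\geq4m+2\quad\text{if $m\geq2$}.
\end{equation}

Let $\mathcal O$ be the set of unit vectors with $\dim\N_v=k$. It is
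invariant under the geodesic flow. Near a point of $\mathcal O$, and
for $T$ large, $\N_v$ is the kernel in $v^\perp$ of
$\int_{-T}^T(B_{\gamma_v'(t)})^2dt$, computed in a parallel frame.
Hence $\mathcal O$ is open and $\N$ is a smooth bundle over it. Put
$\D_v=(\R v\oplus\N_v)^\perp$. This space has dimension $m$ and
contains the image of $B_v$. Both $\N$ and $\D$ are parallel along
geodesics. We denote by $\Omega$ the set of unit vectors for which the
right-hand side of~\eqref{jets} has dimension~$k$. It is a nonempty
open subset of $\mathcal O$, and on it \eqref{jets} is an equality.

Consider the manifold
\[ \mathcal W=\{(v,w):v\in\mathcal O,\ w\in\N_v,\ |w|=1\}, \]
on which the geodesic flow acts by parallel translation. For a curve
$(v_s,w_s)$ in $\mathcal W$, let $y$ be the velocity of the foot point
and let $z=\nabla_sv_s$. The $\D$-component of $\nabla_sw_s$ is
tensorial in $w$, so we can write
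\begin{equation}\label{split}
(\nabla_sw_s)^{\D}=-C_wz-H_wy,
\end{equation}
with $C$ and $H$ bilinear. We call $C_w:v^\perp\to\D_v$ the
\emph{splitting tensor}. Equation~\eqref{split} describes the tangent
space of $\mathcal W$ inside the manifold of orthonormal pairs.
Differentiation of $B(w_s,v_s)v_s=0$ gives
\begin{equation}\label{first}
B_vC_wz=B(w,z)v+B(w,v)z,\qquad B_vH_wy=(\nabla_yB)(w,v)v.
\end{equation}
A prime will denote covariant differentiation along a geodesic.

\begin{prop}\label{ode}
Let $\gamma$ be a geodesic with $v=\gamma'\in\mathcal O$, and let $u$,
$w$ be parallel sections of $\N$ along it. Then $\xi=C_wu$ is
skew-symmetric in $u$ and $w$, and
\begin{equation}\label{xi}
\xi''+\xi=\tfrac13B_v\xi,\qquad (B_v)'\xi=-4B_v\xi'.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{sign}, $B(v,u)w$ is skew-symmetric in $u$ and $w$. The
first Bianchi identity and~\eqref{first} then give
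\begin{equation}\label{alg1}
B(u,w)v=-2B(v,u)w,\qquad B_v\xi=3B(v,u)w.
\end{equation}
Put $\eta=H_wu$. If $f''+f=0$, then $fu$ is a Jacobi field. Realize it
by a variation through geodesics, and extend $w$ to parallel sections
$w_s$ of $\N$ along them. We have $(\nabla_sw_s)'=R(v,fu)w$, and the
$\D$-component of this equation is
\[ -(f'\xi+f\eta)'=\tfrac13fB_v\xi. \]
The values of $f$ and $f'$ at a given time are arbitrary. Thus
$\eta=-\xi'$, and the first equation in~\eqref{xi} holds.

Now let $u=w$. Then $B_v\xi=0$ by~\eqref{alg1}. We claim that
$B_v\xi'=0$ too, and may assume $B_v\neq0$. In that case $K$ has a
fixed sign near the foot point, so it has a local extremum at $(v,w)$
and $(\nabla_zB)(w,v,w,v)=0$ for all~$z$. Also
$(\nabla_vB)(z,w,w,v)=0$, because $B_wv=0$ along~$\gamma$. The second
Bianchi identity yields $(\nabla_wB)(v,z,w,v)=0$, and the claim follows
from~\eqref{first}. Now $\xi=\cos t\,e_1+\sin t\,e_2$ with $e_1$, $e_2$
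parallel sections of $\D$, and $B_ve_1=B_ve_2=0$ for all~$t$. So
$e_1,e_2\in\N\cap\D=0$. This proves skew-symmetry.

For general $u$ and $w$, the second Bianchi identity reads
\[ (\nabla_uB)(w,v)v-(\nabla_wB)(u,v)v+(B(u,w)v)'=0. \]
By \eqref{first}, \eqref{alg1} and skew-symmetry, this is
$2B_v\xi'+\frac23(B_v\xi)'=0$, which is the second equation
in~\eqref{xi}.
\end{proof}

\section{Bracket-generation of the distribution $\N$}\label{bg}

Totally geodesic spheres will play the role of the leaves of nullity.
Let $c(t)=(\cos t,\sin t,0)$ be the equator of the unit sphere $S^2$,
and put $o=c(0)$. An orthonormal pair $(v,w)$ at $x\in M$ determines a
linear isometry $\iota:T_oS^2\to T_xM$ taking $(0,1,0)$ and $(0,0,1)$
to $v$ and $w$. Define
\[ \varphi_{v,w}=\exp_x\circ\,\iota\circ\exp_o^{-1}:
S^2\setminus\{-o\}\to M. \]
This map depends smoothly on $(v,w)$.

\begin{lem}\label{spheres}
If $(v,w)\in\mathcal W$ and $v\in\Omega$, then $\varphi_{v,w}$ is a
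totally geodesic isometric immersion.
\end{lem}

\begin{proof}
Put $v_s=\cos s\,v+\sin s\,w$ and $w_s=-\sin s\,v+\cos s\,w$. Since
$C_ww=0$ throughout $\mathcal W$, the generator of this rotation of
orthonormal pairs is tangent to $\mathcal W$. Thus $w_s\in\N_{v_s}$ for
small~$s$. The trigonometric polynomials $B^{(j)}_{v_s}w_s$ therefore
vanish identically. Moreover $v_s\in\Omega$ for all $s$ outside a
discrete set, since a nonzero minor of the operators $B^{(j)}_{v_s}$
taken together is again a trigonometric polynomial. Hence
$w_s\in\N_{v_s}$ for these $s$, and by continuity for all~$s$.

Extend $v_s$ and $w_s$ by parallel translation along $\gamma_{v_s}$.
The Jacobi field $\partial_s\gamma_{v_s}(t)$ equals $\sin t\,w_s$, so
$\varphi_{v,w}$ is isometric and $\nabla_sv_s=\cos t\,w_s$. Finally,
\[ (\nabla_sw_s)'=\sin t\,R(v_s,w_s)w_s=\sin t\,v_s \]
gives $\nabla_sw_s=-\cos t\,v_s$. So the tangent planes are parallel.
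\end{proof}

The next result replaces the absence of real eigenvalues
in~\cite{Fe,GG}.

\begin{prop}\label{noreal}
Let $(v,w)\in\mathcal W$ with $v\in\Omega$, and extend $w$ by parallel
translation along $\gamma=\gamma_v$. Suppose that $C_w|_{\D}$ is a
multiple of the identity at $\gamma'(\pi/2)$. Then, for every
$\mu\in\R$, the map
\[ v^\perp\to\D_v,\qquad z\mapsto C_wz-\mu z^{\D}, \]
is onto.
\end{prop}

\begin{proof}
Suppose it is not onto for $\mu=\mu_0$. Put $t_0=0$ and $t_1=\pi/2$,
and let $C_w|_{\D}=\mu_1I$ at time~$t_1$. The normal bundle $\nu$ of
$\varphi=\varphi_{v,w}$ has rank $n-2=k+m-1$, and along
$\gamma=\varphi\circ c$ it equals $\D\oplus(\N\cap w^\perp)$. Define
\[ Z_i=\{z\in\nu_{c(t_i)}:C_wz=\mu_iz^{\D}\},\qquad i=0,1. \]
Our assumptions give
\[ \dim Z_0\geq k,\qquad Z_1=\D\oplus Z',\quad\text{where }
Z'=Z_1\cap\N. \]

Let $z\in Z_i$. By~\eqref{split}, there is a tangent vector to
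$\mathcal W$ at $(\gamma'(t_i),w(t_i))$ with stationary foot point,
$\nabla_sv_s=z$ and $\nabla_sw_s=-\mu_iz$. Carry it back to $(v,w)$ by
the geodesic flow. As $\Omega$ is open, Lemma~\ref{spheres} yields a
variation of $\varphi$ through totally geodesic immersions. Let $J_z$
be the normal component of the variation field. It depends linearly on
$z$, it is a Jacobi field along every geodesic of
$S^2\setminus\{-o\}$, and at $c(t_i)$ it satisfies
\[ J_z=0,\qquad\nabla_{\gamma'}J_z=z,\qquad
\nabla_{w+\mu_i\gamma'}J_z=0. \]

Let $p\in S^2$ be the point in the direction $(-\mu_1,\mu_0,1)$. The
arc from $c(t_i)$ to $p$ starts in the direction $w+\mu_i\gamma'$, so
$J_z$ vanishes along it. Let $q_i$ be the projection of $c(t_i)$ to
$T_pS^2$. Then $J_z(p)=0$ and $\nabla_{q_i}J_z=0$ for $z\in Z_i$.
Consider the space
\[ L=\{(z_0,z_1)\in Z_0\oplus Z_1:
\nabla_{q_1}J_{z_0}+\nabla_{q_0}J_{z_1}=0\}. \]
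Its defining equation takes values in $\nu_p$, so
\begin{equation}\label{count}
\dim L\geq k+(m+\dim Z')-(k+m-1)=\dim Z'+1.
\end{equation}

Let $(z_0,z_1)\in L$ and fix $t\in[0,\pi/2]$. The section
$\cos t\,J_{z_0}+\sin t\,J_{z_1}$ vanishes at~$p$, and so does its
derivative in the direction $\cos t\,q_0+\sin t\,q_1$. This is the
direction of the arc from $p$ to $c(t)$, so the section vanishes at
$c(t)$. Consequently, along $\gamma|_{[0,\pi/2]}$,
\[ J_{z_0}=\sin t\,e(t),\qquad J_{z_1}=-\cos t\,e(t) \]
for a smooth normal field $e$. The Jacobi equation gives
$2f'e'+f(e''+B_{\gamma'}e)=0$ for both $f=\sin$ and $f=\cos$. Hence $e$
is parallel and $B_{\gamma'}e=0$ on $[0,\pi/2]$. Since $v\in\Omega$,
the field $e$ is a section of~$\N$. Now $z_0=e(0)$ and
$z_1=e(\pi/2)\in Z'$. Thus $(z_0,z_1)\mapsto z_1$ maps $L$ injectively
into $Z'$, contrary to~\eqref{count}.
\end{proof}

\begin{cor}\label{step2}
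Let $v\in\Omega$.
\begin{enumerate}
\item[(a)] For every nonzero $e\in\D_v$, the $2$-form
$\langle C_wu,e\rangle$ on $\N_v$ has rank at least~$\rho$. In
particular the vectors $C_wu$ span $\D_v$, so $\N$ is
bracket-generating of step~$2$ on the unit tangent sphere near~$v$.
\item[(b)] $B_v$ is invertible on $\D_v$. Hence $\Omega$ is the set of
unit vectors for which $B_v$ has rank~$m$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Impose on $w\in\N_v$ that $C_w|_{\D}$ be scalar at time $\pi/2$,
and that $(C_w|_{\D})^Te\in\R e$ at time~$0$. These are
$(m^2-1)+(m-1)$ linear conditions, so they define a subspace of
dimension at least~$\rho$. If a unit vector $w$ in it belonged to the
kernel of the $2$-form, then $e$ would be orthogonal to the image of
one of the maps in Proposition~\ref{noreal}. So the subspace meets the
kernel trivially.

(b) By~(a), we can choose $m$ fields $\xi$ as in Proposition~\ref{ode}
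that form a basis of $\D$ for small~$t$. Let $A$ be their matrix in a
parallel orthonormal frame. Transposing the second equation
in~\eqref{xi} gives $(B_{\gamma'})'=-4(A'A^{-1})^TB_{\gamma'}$ on~$\D$.
Thus a parallel section $e$ of $\D$ with $B_ve=0$ satisfies
$B_{\gamma'}e=0$ for small $t$. As $v\in\Omega$, we get
$e\in\N\cap\D=0$.
\end{proof}

For $m=1$, the form in (a) is nondegenerate, so $k$ is even and
$\rho\geq2$.

\section{The form of the curvature tensor}\label{alg}

We begin with an elementary division lemma.

\begin{lem}\label{div}
Let $X(z)$ be a matrix of real linear forms whose rows are linearly
independent for all complex $z$ outside an algebraic set of codimension
at least~$2$. Let $Y(z)$ be a matrix of real homogeneous polynomials of
degree $j\geq1$. If $\ker X(z)\subset\ker Y(z)$ for $z$ in a nonempty
open set of real vectors, then $Y=LX$ for a unique matrix $L$ of
homogeneous polynomials of degree $j-1$.
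\end{lem}

\begin{proof}
The hypothesis is expressed by the vanishing of minors, so the rows of
$Y$ are combinations of those of $X$ wherever the latter are
independent. By Cramer's rule, the coefficients are rational functions,
homogeneous of degree $j-1$ and regular outside a set of
codimension~$2$. They are therefore polynomials.
\end{proof}

If $X$ and $Y$ depend smoothly on parameters, so does $L$, since its
coefficients solve an injective linear system.

To check the hypothesis on $X$, let $\beta:W\times W'\to\R^m$ be
bilinear, and suppose that all its \emph{components}
$\langle\beta,e\rangle$, $e\neq0$, have rank at least~$r$. The set of
$z$ for which $\beta(z,\cdot)$ is not onto is the union of the kernels
of the components, which are parametrized by a projective space of
dimension $m-1$. Complex components have rank at least $r/2$, as one
sees by taking real and imaginary parts. Counting dimensions gives:
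\begin{enumerate}
\item[(i)] if $r\geq m$, then $\beta(z,\cdot)$ is onto for a dense set
of real $z$;
\item[(ii)] if $r\geq2m+2$, or if $m=1$ and $r\geq2$, then
Lemma~\ref{div} applies to $X(z)=\beta(z,\cdot)$;
\item[(iii)] if $r\geq4m+2$, then Lemma~\ref{div} applies to the matrix
$X(z_1,z_2)$ formed by the $2m$ rows of $\beta(z_1,\cdot)$ and
$\beta(z_2,\cdot)$.
\end{enumerate}

Let $U\subset M$ be the open set of foot points of vectors in $\Omega$.
The sign $\varepsilon=\pm1$ of $K$ is locally constant on~$U$.

\begin{prop}\label{form}
There are a Euclidean vector bundle $E$ of rank $m$ over $U$ and an
$E$-valued $2$-form $\omega$ such that
\begin{equation}\label{gauss}
K(a,b)=3\varepsilon|\omega(a,b)|^2.
\end{equation}
All components of $\omega$ have rank at least $\rho$. If $m=1$, then
$\omega$ is nondegenerate.
\end{prop}

\begin{proof}
Fix $v\in\Omega$ and a basis of $\D_v$ that is orthonormal for
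$\varepsilon B_v$. For $z\perp v$, the quadratic form
$\varepsilon K(v+z,\cdot)$ on $v^\perp=\D_v\oplus\N_v$ has a matrix
\[ \begin{pmatrix}\Lambda&X+Y\\(X+Y)^T&Z\end{pmatrix}. \]
Here $\Lambda(0)=I$, the block $X$ is linear in $z$, and $Y$, $Z$ are
homogeneous quadratic. There is no linear term in the last block
because $B_wv=0$ for $w\in\N_v$. By~\eqref{first}, $X(z)w=C_wz$. So
Corollary~\ref{step2}(a) and (ii) show that Lemma~\ref{div} applies
to~$X$.

The matrix has rank at most $m$. For small $z$ this means
\[ Z=(X+Y)^T\Lambda^{-1}(X+Y). \]
The terms of degree two give $Z=X^TX$. As $\Lambda>0$, it follows that
$\ker X\subset\ker Y$, so $Y=LX$ with $L$ linear in~$z$. Since $X(z)$
is generically onto, we obtain $\Lambda=(I+L)(I+L)^T$. The matrix is
therefore $G^TG$, where $G=\big((I+L)^T,\,X\big)$ is affine in~$z$. In
other words,
\[ \varepsilon K(v+z,b)=|G_0b+G_1(z,b)|^2\qquad(z,b\perp v), \]
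with $G_0$ linear and $G_1$ bilinear. The terms of degree four in
$K(v+b,b)=K(v,b)$ give $G_1(b,b)=0$. Thus $\sqrt3\,\omega(v,b)=G_0b$
and $\sqrt3\,\omega(z,b)=G_1(z,b)$ define an $\R^m$-valued $2$-form
satisfying~\eqref{gauss}. On $\N_v$ it is a multiple of $C_wu$, so its
components have rank at least~$\rho$. If $m=1$, it is nondegenerate on
$\N_v$, while $\omega(v,\cdot)$ is nonzero with kernel
$\R v\oplus\N_v$. Hence it is nondegenerate.

The construction is smooth if $v$ and the basis are chosen smoothly.
If $\omega$ and $\tilde\omega$ arise from two choices, then
$\omega(z,\cdot)$ and $\tilde\omega(z,\cdot)$ have the same kernel for
all~$z$. By Lemma~\ref{div}, they differ by a unique matrix independent
of $z$, which is orthogonal by~\eqref{gauss}. These matrices are the
transition functions of~$E$.
\end{proof}

Write $\omega_v=\omega(v,\cdot)$. For $v\in\Omega$, this map is onto
and has kernel $\R v\oplus\N_v$. Differentiating $\omega(v_s,w_s)=0$
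with fixed foot point, we find
\begin{equation}\label{omegaC}
\omega(u,w)=\omega_v(C_wu)\qquad(u,w\in\N_v).
\end{equation}

\section{The Riccati equation}\label{ric}

Choose a metric connection $\nabla$ on $E$. Since $\N$ is parallel
along geodesics, $(\nabla_v\omega)(v,\cdot)$ vanishes on
$\ker\omega_v$ for $v\in\Omega$. By Lemma~\ref{div}, it equals
$\Theta_v\omega_v$ for a $1$-form $\Theta$ with values in
$\mathrm{End}(E)$. We absorb the skew-symmetric part of $\Theta$ into
the connection. Then
\begin{equation}\label{KY}
(\nabla_v\omega)(v,\cdot)=-2S_v\omega_v
\end{equation}
for all $v\in TU$, where $S$ is a $1$-form with values in the symmetric
endomorphisms of~$E$.

\begin{lem}\label{riccati}
Along a geodesic with $v=\gamma'\in\Omega$, and for parallel sections
$u$, $w$ of~$\N$,
\begin{equation}\label{Ric}
\omega(u,w)'=-S_v\omega(u,w),\qquad
(S_v)'+S_v^2+I=\varepsilon\,\omega_v\omega_v^T.
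\end{equation}
\end{lem}

\begin{proof}
Put $F=\omega_v|_{\D}$, $S=S_v$ and $\xi=C_wu$. Then $F$ is invertible,
$F'=-2SF$, and $B_v=3\varepsilon F^TF$ on~$\D$. The second equation
in~\eqref{xi} becomes $F\xi'=SF\xi$. Hence $(F\xi)'=-SF\xi$, which is
the first assertion by~\eqref{omegaC}. Differentiating $F\xi'=SF\xi$
and using the first equation in~\eqref{xi}, we get
\[ (-2S^2-I+\varepsilon FF^T)F\xi=(S'-S^2)F\xi. \]
The vectors $F\xi$ span $E$, so the second assertion follows.
\end{proof}

\begin{prop}\label{global}
We have $U=M$ and $\varepsilon=1$. In particular $\sec\geq1$ and $M$ is
compact.
\end{prop}

\begin{proof}
Let $v\in\Omega$ and $\gamma=\gamma_v$. On the maximal interval about
$0$ where $\gamma'\in\Omega$, use parallel orthonormal frames and the
notation of the last proof. Solve $Y'=SY$ with $Y(0)=I$. Then
\begin{equation}\label{Y}
Y''=(\varepsilon FF^T-I)Y,\qquad
\big(\det F\,(\det Y)^2\big)'=0,\qquad \big(Y^T\omega(u,w)\big)'=0.
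\end{equation}
By~\eqref{gauss}, $F$ is bounded on bounded intervals. So $Y$ is
bounded there, and $\det F$ is bounded away from zero. Thus
$B_{\gamma'}$ would still have rank $m$ at a finite endpoint, and the
interval must be~$\R$. If $\varepsilon=-1$, then $f=\tr S$ satisfies
$f'\leq-f^2/m-m$ on all of $\R$, which is impossible. Hence
$\varepsilon=1$.

Let $x\in U$ and $y\in M$, and write $y=\gamma_v(\ell)$ with $v$ a unit
vector at~$x$. If $m=1$, then $v\in\Omega$ because $\omega$ is
nondegenerate, and so $y\in U$.

Let $m\geq2$. By~(i), there are $v_j\in\Omega\cap T_xM$ converging
to~$v$. The matrices $Y_j(\ell)$ are uniformly bounded by~\eqref{Y},
since $Y_j'(0)=S_{v_j}$ is bounded. The forms $\omega$ at
$\gamma_{v_j}(\ell)$ are uniformly bounded by~\eqref{gauss}. Pass to a
subsequence along which these converge to $Y_\infty$ and
$\omega_\infty$, and $\N_{v_j}$ converges to a subspace
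$W\subset T_xM$ of codimension $m+1$. Then $K=3|\omega_\infty|^2$ at
$y$, and
\[ Y_\infty^T\omega_\infty(u(\ell),w(\ell))=\omega(u,w)
\qquad(u,w\in W). \]
The components of $\omega|_{W\times W}$ have rank at least
$\rho-2(m+1)\geq m$. By~(i), $\omega_u|_W$ is onto for some unit
$u\in W$. Then $\omega_\infty(u(\ell),\cdot)$ has rank $m$, so
$u(\ell)\in\Omega$ and $y\in U$.
\end{proof}

Now $\Omega$ is dense in every unit tangent sphere, and the Riccati
equation in~\eqref{Ric} holds along all geodesics. We call $a$ and $b$
\emph{$\omega$-orthogonal} if $\omega(a,b)=0$.

\begin{prop}\label{codazzi}
For all tangent vectors $z$, $a$, $b$,
\begin{equation}\label{Cod}
(\nabla_z\omega)(a,b)=-S_z\omega(a,b)+S_a\omega(b,z)+S_b\omega(z,a).
\end{equation}
\end{prop}

\begin{proof}
Let $T(z,a,b)$ be the difference of the two sides. By~\eqref{KY}, it is
a $3$-form. Let $W$ be the space of vectors $\omega$-orthogonal to $a$
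and~$b$. By the first equation in~\eqref{Ric}, $T(z,a,b)=0$ for
$z\in W\cap\Omega$.

If $m=1$, all unit vectors lie in $\Omega$. When $\omega(a,b)\neq0$,
the tangent space is spanned by $a$, $b$ and $W$, so $T(\cdot,a,b)=0$.
Such pairs are dense, and $T=0$.

If $m\geq2$, then $W$ has codimension at most $2m$. Applying (i) to
$\omega$ on $W\times T_xM$, we see that $W\cap\Omega$ is dense in the
unit sphere of~$W$. So $T(\cdot,a,b)$ vanishes on $W$, and (iii) gives
\[ T(\cdot,a,b)=L_1\omega_a+L_2\omega_b, \]
with $L_1$, $L_2$ linear in $(a,b)$. By uniqueness and homogeneity in
each variable, $L_2$ depends only on $a$ and $L_1$ only on~$b$.
Evaluating at $a$ gives $L_2(a)\omega(b,a)=0$ for all $b$, so $L_2=0$.
Likewise $L_1=0$.
\end{proof}

\section{Riemannian submersions from spheres}\label{sub}

Equations \eqref{gauss}, \eqref{Ric} and \eqref{Cod} are among
O'Neill's equations~\cite{ON} for a Riemannian submersion whose total
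space has constant curvature~$1$. We now construct the total space.

Consider the connection $\nabla'=\nabla-S$ on $E$, with curvature $R'$.
The cyclic sum of~\eqref{Cod} says that $d^{\nabla'}\omega=0$. We will
show below that the fibers of $E$ carry a $\nabla'$-parallel Lie
bracket such that
\begin{equation}\label{ad}
R'(a,b)e=2[\omega(a,b),e].
\end{equation}
Grant this for the moment, and extend the bracket to sections of
$\mathcal A=TM\oplus E$ by
\[ [a,b]_{\mathcal A}=[a,b]+2\omega(a,b),\qquad
[a,e]_{\mathcal A}=\nabla'_ae. \]
Here and below, $z,a,b,c\in TM$ are called horizontal, and $e,e'\in E$.
The Jacobi identity with three, two, or one horizontal arguments
amounts, respectively, to $d^{\nabla'}\omega=0$, to~\eqref{ad}, or to
the bracket being parallel. So $\mathcal A$ is a transitive Lie
algebroid. Such an algebroid is isomorphic, over any contractible open
set $V$, to that of right-invariant vector fields on $V\times G$ for a
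Lie group~$G$ \cite[\S8.2]{Mac}. The orthogonal sum metric on
$\mathcal A$ becomes an invariant Riemannian metric on $V\times G$.
Its Levi-Civita connection satisfies
\[ \hat\nabla_ab=\nabla_ab+\omega(a,b),\qquad
\hat\nabla_ae=\nabla_ae-\omega_a^Te,\qquad
\hat\nabla_ea=S_ae-\omega_a^Te. \]

Let $\hat R$ be its curvature, and let $\hat B$ be obtained from
$\hat R$ as $B$ was from~$R$. O'Neill's formula for horizontal
sectional curvatures and~\eqref{gauss} show that $\hat B$ vanishes on
four horizontal arguments. The formulas for $\hat\nabla$ give
\begin{align*}
(\hat R(a,b)c)^E&=(\nabla_a\omega)(b,c)-(\nabla_b\omega)(a,c)
-2S_c\omega(a,b),\\
(\hat R(e,a)a)^E&=-\big((\nabla_aS)_a+S_a^2-\omega_a\omega_a^T\big)e.
\end{align*}
By \eqref{Cod} and~\eqref{Ric}, these equal $0$ and $|a|^2e$. Therefore
\begin{equation}\label{known}
\hat B(a,b,c,\cdot)=0,\qquad\hat B(e,a,a,e')=0.
\end{equation}
In the next two subsections we construct the bracket and prove that
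$\hat B=0$.

\subsection{The case $m=1$}

Trivialize $E$ by a unit section, so that $S$ and $\omega$ are ordinary
forms. Equation~\eqref{Cod} reads
$\nabla_z\omega=-S(z)\omega-S\wedge\omega_z$. With $n=2l$, it follows
that
\[ \nabla_z(\omega^l)=-(l+1)S(z)\,\omega^l. \]
Since $\omega$ is nondegenerate, $S=-\frac1{l+1}\,d\log|\omega^l|$ is
exact. Thus $R'=0$, and \eqref{ad} holds with the zero bracket. As $E$
has rank one, \eqref{known} and polarization give $\hat B=0$.

\subsection{The case $m\geq2$}

Given $z$ and $a$, call $(b,c)$ a \emph{test pair} if both $b$ and $c$
are $\omega$-orthogonal to $z$ and~$a$. Since $\rho>4m$, no component
of $\omega$ vanishes on a subspace of codimension at most $2m$. So the
values $\omega(b,c)$ on test pairs span~$E$.

From $d^{\nabla'}\omega=0$ we get $R'\wedge\omega=0$. For a test pair
this gives
\[ R'(z,a)\omega(b,c)+R'(b,c)\omega(z,a)=0. \]
Hence $R'(z,a)=0$ whenever $\omega(z,a)=0$. By Lemma~\ref{div}, there
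is a unique bilinear bracket satisfying~\eqref{ad}, and the same
identity shows that it is skew-symmetric. Evaluate $d^{\nabla'}R'=0$ on
$(z,b,c)$, with $b$ and $c$ both $\omega$-orthogonal to~$z$, and use
$d^{\nabla'}\omega=0$. This shows that the bracket is parallel.
Consequently $R'$ acts by derivations. As the values of $\omega$ span
$E$, this is the Jacobi identity.

We turn to $\hat B$. By \eqref{known} and the first Bianchi identity,
\begin{equation}\label{mixed}
\hat B(a,b,e,e')=-2\hat B(e,a,b,e').
\end{equation}
Also by~\eqref{known},
\[ -(\hat\nabla_z\hat B)(a,b,c,e)=\hat B(\omega(z,a),b,c,e)
+\hat B(a,\omega(z,b),c,e)+\hat B(a,b,\omega(z,c),e). \]
The cyclic sum over $z$, $a$, $b$ vanishes. For a test pair $(b,c)$,
and in view of~\eqref{mixed}, it reduces to
\[ \hat B(z,a,\omega(b,c),e)=\hat B(b,c,\omega(z,a),e). \]
As before, Lemma~\ref{div} yields
$\hat B(z,a,e,e')=\tau(\omega(z,a),e,e')$ for a trilinear form $\tau$
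on $E$, and the last identity makes $\tau$ symmetric in its first two
arguments. It is skew-symmetric in the last two, so $\tau=0$.
By~\eqref{mixed}, $\hat B$ vanishes whenever two arguments are
horizontal.

The cyclic sum of $(\hat\nabla_z\hat B)(a,b,e,e')$ now gives
$\cyc\hat B(\omega(z,a),b,e,e')=0$. Taking $z$ and $a$
$\omega$-orthogonal to $b$, we see that $\hat B$ vanishes whenever one
argument is horizontal. Finally, the second Bianchi identity in
$z$, $a$, $e$ gives $\hat B(\omega(z,a),e,\cdot,\cdot)=0$. Hence
$\hat B=0$.

\subsection{End of the proof of Theorems \ref{A} and \ref{B}}

Put $N=n+m$. The local total spaces $V\times G$ have constant
curvature~$1$. On their orthonormal frame bundles, the fundamental and
the standard horizontal vector fields therefore span a Lie algebra
isomorphic to $\mathfrak{so}(N+1)=\mathfrak{so}(N)\oplus\R^N$. These
fields are $G$-invariant, so they descend to the orthonormal frame
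bundle $\pi:\mathcal F\to M$ of~$\mathcal A$. There they depend only on
the bracket and the metric of $\mathcal A$, so they are globally
defined. Since $\mathcal F$ is compact, they integrate to a right
action of $\mathrm{Spin}(N+1)$.

Fix $f\in\mathcal F$. The subgroup $\mathrm{Spin}(N)$ preserves the
fibers of $\pi$, so $g\mapsto\pi(fg)$ induces a map
\[ \Psi:S^N=\mathrm{Spin}(N+1)/\mathrm{Spin}(N)\to M. \]
In the orthonormal frame of $S^N$ determined by $g$, the differential
of $\Psi$ is the isometry $fg:\R^N\to\mathcal A_{\pi(fg)}$ followed by
the orthogonal projection to $TM$. Thus $\Psi$ is a Riemannian
submersion. Its fibers are connected because $M$ is simply-connected.

By the theorems of Gromoll and Grove~\cite{GrGr} and
Wilking~\cite{Wi}, a Riemannian submersion from a unit sphere with
connected fibers, whose fibers and base have positive dimension, is
congruent to a Hopf fibration. So $M$ is a complex or quaternionic
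projective space, or the $8$-sphere of curvature~$4$. The last has
spherical rank zero and is excluded. If $m=1$, the fibers are circles
and $M=\mathbb CP^{n/2}$. This proves both theorems. \qed

\end{document}
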